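\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The exponent of the generalized power law in diluted antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The remanent magnetization of diluted Ising antiferromagnets has been fitted by a generalized power law $\exp[-b(T\ln t)^y]$, with an exponent $y$ that drifts with the dilution. We determine $y$ rigorously for weak fields, at low temperatures and in every dimension $d\ge2$. In linear response we prove upper and lower bounds of this form for all times. The exponent is $y=1$ throughout the percolating phase and $y=d/(d-1)$ beyond the percolation threshold. The same law holds at a small finite field, up to an error that vanishes faster than any power of the field and the temperature. For an arbitrary domain state, prepared in a field of any strength, we prove upper bounds. In the percolating phase its time-averaged magnetization decays at least as fast as $(T\ln t)^{-1/(d-1)}$, up to a power of $\ln(T\ln t)$.
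\end{abstract}

\section{INTRODUCTION}
Quenched disorder makes the low-temperature dynamics of a magnet activated. Within a time $t$ the system crosses barriers up to a height of about $x=T\ln(t/\tau)$, where $\tau$ is a microscopic time. It is harder to say how a measured quantity depends on $x$. For the remanent magnetization of a diluted antiferromagnet the proposals include a logarithmic law $x^{-\Psi}$ (Nattermann and Vilfan, 1988), a power of $t$ with an exponent proportional to $T$ (Nowak and Usadel, 1991), and the generalized power law
\begin{equation}\label{gpl}
M(t)=a\,e^{-bx^y}
\end{equation}
(Han, Belanger, Kleemann, and Nowak, 1992; Nowak, Esser, and Usadel, 1996). Staats, Nowak, and Usadel (1997) fitted (\ref{gpl}) to Monte Carlo data. Their exponent rises with the dilution from about $1$ to $1.5$ in two dimensions, and is $1.2$ in three. They left open whether $y$ is universal, with the drift caused by the nearby percolation threshold.

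Existing rigorous work concerns a different quantity, the equilibrium autocorrelation of one spin in a disordered ferromagnet. In the Griffiths phase it has the form (\ref{gpl}) with $y=d/(d-1)$ (Dhar, Randeria, and Sethna, 1988; for rigorous bounds see Cesi, Maes, and Martinelli, 1997). For the ordered phase Huse and Fisher (1987) predicted a power of $t$. The work closest to ours is that of Wouts (2012), who proved for random bonds a power-law lower bound in all dimensions and an upper bound in $d=2$ only. The argument for the upper bound treats all boxes of a given size as equally slow, which is too wasteful in $d\ge3$.

Here we prove matching bounds for the weak-field remanent magnetization in all dimensions. They include the power-law upper bound on the autocorrelation in $d\ge3$, for site dilution. We then go beyond linear response and treat finite fields and arbitrary domain states. To our knowledge no rigorous decay law was available for these.

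\section{MODEL AND RESULTS}
On $\mathbb Z^d$, $d\ge2$, we consider
\begin{equation}
\mathcal H=\sum_{\langle ij\rangle}\varepsilon_i\varepsilon_j\sigma_i\sigma_j-B\sum_i\varepsilon_i\sigma_i ,\qquad \sigma_i=\pm1 .
\end{equation}
Sites are independently vacant ($\varepsilon_i=0$) with probability $p\in(0,1)$ and occupied ($\varepsilon_i=1$) otherwise. The disorder average is $\E$. The occupied sites percolate for $p<p_c$, where $p_c\approx0.41$ in $d=2$ and $p_c\approx0.69$ in $d=3$. Each spin receives heat-bath updates at rate one, and the field is zero for $t>0$. We put $\beta=1/T$, $x=T\ln t$, $\kappa=3(d+1)/2$, and
\begin{equation}
y=\begin{cases}1,&p<p_c,\\ d/(d-1),&p>p_c.\end{cases}
\end{equation}
Throughout, $p\ne p_c$ and $0<T\le T_0$. The positive constants $T_0\le1$, $a_1,a_2,b_1,b_2,c,C$ depend only on $d$ and $p$, and $c,C$ may change from line to line.

Let $\eta_i=\pm1$ on the two sublattices, with $\eta_0=1$. In the variables $s_i=\varepsilon_i\eta_i\sigma_i$ the zero-field model is a ferromagnet, and the moment of a region $Q$ is $\cM_Q=\sum_{i\in Q}\eta_is_i$. We write $\mu_Q^\xi$ for the zero-field Gibbs measure in $Q$ with boundary spins $\xi$. The N\'eel state is $\mu=\lim_{Q\uparrow\mathbb Z^d}\mu_Q^+$.

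Suppose first that this state is equilibrated in a weak field acting on a large cube $\Lambda$, so that it is reweighted by $e^{\beta B\cM_\Lambda}$. To first order in $B$ the remanent magnetization per site is $\beta BR(t)$, where
\begin{equation}\label{R}
R(t)=\lim_{\Lambda\uparrow\mathbb Z^d}|\Lambda|^{-1}\,\E\Cov\big(\cM_\Lambda(0),\cM_\Lambda(t)\big)
\end{equation}
and the covariance refers to the stationary process with law $\mu$. We also write $G_{ij}(t)=\Cov(s_i(0),s_j(t))$.

\begin{theorem}\label{t1}
The limit (\ref{R}) exists, and for all $t\ge1$
\[
a_1e^{-b_1x^y}\le R(t)\le a_2e^{-b_2x^y}.
\]
The same bounds hold for $\E G_{00}(t)$.
\end{theorem}

For finite fields we take a periodic sample $\Lambda$ of even side and put $M(t)=|\Lambda|^{-1}\E\langle\cM_\Lambda(t)\rangle$. The brackets average over the initial state and the dynamics. The next two statements hold for all sufficiently large samples, with the other parameters fixed.

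\begin{theorem}\label{t2}
Let the initial state be arbitrary, possibly dependent on the disorder, and let $x\ge2$. If $p>p_c$, then $|M(t)|\le a_2e^{-b_2x^y}$. If $p<p_c$, then
\[
\frac1t\int_t^{2t}|M(t')|\,dt'\le C\,\frac{(\ln x)^\kappa}{x^{1/(d-1)}} .
\]
\end{theorem}

The scaling variable changes only by $T\ln2$ over this interval.

\begin{theorem}\label{t3}
Let the initial state be a ground state in a field $B>0$, or the Gibbs state in that field at a temperature $T'\le\min(T,B)$. Then for all $t\ge1$
\[
a_1e^{-b_1x^y}-\zeta\le M(t)\le a_2e^{-b_2x^y}+\zeta,\qquad
\zeta=Ce^{-c\min(B^{-1/\kappa},\,1/T)} .
\]
\end{theorem}

\section{ANALYSIS OF THE LINEAR RESPONSE}
We first bound the sizes of the regions that can reverse, and then the time they need to do so. This gives the upper bounds. Rare isolated clusters give the lower bounds. Distances are taken in the maximum norm, and $Q_r(i)$ is the cube of radius $r$ around $i$. ``Connected'' refers to nearest neighbors, while ``$*$-connected'' allows diagonal steps.

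\subsection{Known facts}
We use the following results (for F1 and F2 see Martinelli, 1999, and Grimmett, 2006; for F3 and F4 see Grimmett, 1999).
\begin{description}
\item[F1.] The measure $\mu_Q^+$ decreases stochastically as $Q$ grows. Heat-bath updates with common random numbers preserve the order of configurations.
\item[F2.] With plus or free boundaries, the spins can be generated by opening a random set of bonds and giving each open cluster an independent fair sign. Clusters attached to a plus boundary get the sign plus. The open bonds dominate independent percolation in which a bond is closed with probability $\delta=1-\tanh\beta\le2e^{-2\beta}$.
\item[F3.] Let an event depend on finitely many independent bonds and be preserved by closing bonds. Its probability $P_\delta$ obeys $P_{\delta^\gamma}\le(P_\delta)^\gamma$ for $\gamma\ge1$.
\item[F4.] For $p>p_c$, the occupied cluster of a site has more than $n$ sites with probability at most $Ce^{-cn}$.
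\end{description}

For $p<p_c$ we coarse-grain. Close each lattice bond independently with probability $\delta_0$, and divide the lattice into blocks of side $K$. The \emph{halo} of a block is the concentric cube of side $3K$. A block is \emph{good} if
\begin{itemize}
\item the occupied sites of its halo form exactly one cluster of diameter at least $K/2$, called the main cluster, and this cluster meets all $3^d$ blocks of the halo;
\item all bonds of the halo are open.
\end{itemize}
Other blocks are \emph{bad}. An occupied path that meets a good block and leaves its halo must meet the main cluster. In particular, the main clusters of adjacent good blocks intersect.

The probability of the first condition tends to one as $K\to\infty$ (Penrose and Pisztora, 1996). We can therefore fix $K$, and then $\delta_0$, so that bad blocks are as rare as we need. The good blocks then dominate independent site percolation of high density (Liggett, Schonmann, and Stacey, 1997), and the theorem of Deuschel and Pisztora (1996) gives:
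\begin{description}
\item[F5.] For large $\ell$, a cube of $\ell^d$ blocks contains a connected set of at least $3\ell^d/4$ good blocks, except with probability $e^{-c\ell^{d-1}}$.
\end{description}
We take $T_0$ so small that $2\delta\le\delta_0$. Then $\delta=\delta_0^\gamma$ with $\gamma\ge\max(1,c\beta)$.

\subsection{Sizes of reversed regions}
In this subsection $p<p_c$. An \emph{island} is a finite connected set of occupied sites that no open bond joins to any other occupied site. Closing more bonds preserves islands.

\begin{lemma}\label{island}
For $k\ge1$, except with probability $Ce^{-k}$, all islands containing a given site have diameter at most $Ck$ and at most $Ck^{d/(d-1)}$ sites.
\end{lemma}
\begin{proof}
Consider an island of diameter greater than $3K$. Take the blocks that it meets, fill the holes of this set, and call the result $Z$. Both $Z$ and its complement are connected, so the inner boundary $\Gamma$ of $Z$ is $*$-connected (Tim\'ar, 2013). Every block of $\Gamma$ meets the island and is bad. Otherwise the island would contain its main cluster and hence meet all neighboring blocks.

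If $|\Gamma|=n$, then $Z$ has diameter less than $n$. Each coordinate projection of $Z$ has at most $n$ elements, so $|Z|\le n^{d/(d-1)}$ by the Loomis--Whitney inequality. There are at most $C_d^n$ choices for $\Gamma$, where $C_d$ depends only on $d$. Each contains at least $n/3^d$ blocks with disjoint halos. If bad blocks are rare enough, the probability that some choice with $n>k$ is entirely bad is at most $Ce^{-k}$.
\end{proof}

\begin{lemma}\label{local}
The difference $e_i(r)=\mu^+_{Q_r(i)}(s_i)-\mu(s_i)\ge0$ obeys $\E e_i(r)\le Ce^{-cr}$.
\end{lemma}
\begin{proof}
Sample from $\mu_\Lambda^+$ with $\Lambda\supset Q_r(i)$. Delete from $Q_r(i)$ all clusters of minus spins that have a site outside it, together with their neighbors. Call the remaining set $D$. It is determined by the spins outside $D$, and its boundary spins are plus or vacant. Given $D$, the spins in it therefore have law $\mu_D^+$. By F1,
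\[
\mu^+_{Q_r(i)}(s_i)-\mu^+_\Lambda(s_i)\le2\mu_\Lambda^+(i\notin D).
\]
If $i\notin D$, then $i$ or a neighbor lies in a minus cluster of diameter at least $r$. By F2 minus clusters are islands. Apply Lemma \ref{island} and let $\Lambda\uparrow\mathbb Z^d$.
\end{proof}

\subsection{Barriers}
The next lemma is a standard separator estimate.

\begin{lemma}\label{order}
Any set of $n$ sites can be numbered so that at most $Cn^{1-1/d}$ bonds join an initial segment to the rest of the set.
\end{lemma}
\begin{proof}
Let $n\ge2$. Along each axis, discard from either end as many layers as possible while removing fewer than $n/(4d)$ sites at that end. The remaining box contains more than $n/2$ sites. Along some axis it therefore has at least $cn^{1/d}$ gaps between consecutive layers. The set has at most $n$ bonds in that direction, so one gap is crossed by at most $Cn^{1-1/d}$ of them. At least $n/(4d)$ sites lie on each side. Number one side before the other and repeat within each side. The contributions of the successive cuts form a geometric series.
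\end{proof}

Let $\nabla_if$ be the change of $f$ when spin $i$ is flipped. The flip rates satisfy $c_i\ge e^{-4d\beta}/2$, and the Dirichlet form is $\cE(f)=\frac12\sum_i\mu_Q^\xi[c_i(\nabla_if)^2]$.

The following weak Poincar\'e inequality replaces the barrier of a whole box by that of its reversed regions. The idea of drawing such inequalities from equilibrium disagreements is taken from Galanis and \v Stefankovi\v c (2026), who use it for sampling. The exchange argument is in the style of Jerrum and Sinclair (1989). The consequence (\ref{gap}) is the known cut-width bound (Berger, Kenyon, Mossel, and Peres, 2005).

\begin{lemma}\label{wpi}
Draw $s,s'$ independently from $\mu_Q^\xi$. Let $\pi_n$ be the probability that $X=\{i:s_i\ne s_i'\}$ has a component of more than $n\ge1$ sites. Then
\begin{equation}\label{weak}
\Var f\le |Q|\,e^{C\beta n^{1-1/d}}\cE(f)+2\pi_n\|f\|_\infty^2 .
\end{equation}
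In particular, for any boundary condition the relaxation time in $Q$ obeys
\begin{equation}\label{gap}
t_Q\le\exp(C\beta|Q|^{1-1/d}).
\end{equation}
\end{lemma}
\begin{proof}
The variance is half the mean of $(f(s)-f(s'))^2$. Pairs with a large component give the last term of (\ref{weak}). For the other pairs, number the sites $i_1,i_2,\dots$ of $X$ one component after another, using Lemma \ref{order} in each and a rule that depends only on $X$.

Flip $i_1,\dots,i_j$ in both configurations. This preserves $X$, so it is an involution on the pairs with $|X|\ge j$. A bond from $i\in X$ to $l\notin X$ has total energy $-(s_i+s_i')s_l=0$ before and after. Only bonds within the one partly flipped component can change their total energy. The weight of the pair thus changes by a factor of at most $e^{C\beta n^{1-1/d}}$.

Let $s^{(j)}$ be the image of $s$. Then
\[
(f(s)-f(s'))^2\le|Q|\sum_j(\nabla_{i_j}f)^2(s^{(j)}).
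\]
Average, and change variables by the involution in each term. The result is at most $|Q|e^{C\beta n^{1-1/d}}\sum_i\mu_Q^\xi[(\nabla_if)^2]$. The lower bound on the rates gives (\ref{weak}), and $n=|Q|$ gives (\ref{gap}).
\end{proof}

\subsection{Upper bounds}\label{upper}
Let $p<p_c$. Freeze to plus all spins outside a finite set containing $Q_r(i)$ and $Q_r(j)$. By F1 the resulting stationary process can be coupled to lie above the original one at all times. At any time the mean difference at $i$ is at most $e_i(r)$, and likewise at $j$. Freezing therefore changes $G_{ij}(t)$ by at most $2e_i(r)+2e_j(r)$.

We use this twice. First, two separated cubes with frozen surroundings evolve independently. Lemma \ref{local} then gives
\begin{equation}\label{space}
\E|G_{0j}(t)|\le Ce^{-c|j|}.
\end{equation}
Hence the limit (\ref{R}) exists and equals $\sum_j\eta_j\E G_{0j}(t)$.

Second, freeze the spins outside $Q=Q_k(0)$. Apply F2 to both configurations in Lemma \ref{wpi}, and call a bond open if it is open in both. A bond from $X$ to an occupied site outside $X$ joins opposite spins in one configuration, so the components of $X$ are islands. Since $2\delta\le\delta_0$, Lemma \ref{island} gives $\E\pi_n\le C|Q|e^{-k}$ for $n=Ck^{d/(d-1)}$.

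Let $P_t$ be the semigroup in $Q$. The autocorrelation of $s_0$ in $Q$ is $V(t)=\Var(P_{t/2}s_0)$. By (\ref{weak}),
\[
V'(t)=-\cE(P_{t/2}s_0)\le-e^{-C\beta k}\big(V(t)-2\pi_n\big).
\]
Integrating and adding the error due to freezing, we find
\[
\E G_{00}(t)\le\exp(-te^{-C\beta k})+Ce^{-ck}.
\]
We may assume that $x$ is large. Choose $k=\lfloor cx\rfloor$ with $c$ so small that $e^{C\beta k}\le\sqrt t$. Since $t\ge e^x$, this yields $\E G_{00}(t)\le Ce^{-cx}$. By reversibility the matrix $G_{ij}(t)$ is positive semidefinite, so $\E|G_{0j}(t)|\le\E G_{00}(t)$. Taking the geometric mean with (\ref{space}) and summing over $j$ gives $R(t)\le Ce^{-cx}$.

Next consider finite occupied clusters, on either side of $p_c$. Put $n_x=(cx)^{d/(d-1)}$ with $c$ small. By (\ref{gap}), a cluster of at most $n_x$ sites has relaxation time at most $\sqrt t$. Its spins have equilibrium mean zero, and each configuration has weight at least $e^{-C\beta n_x}$. If such clusters exist, then $\beta n_x\le(\ln t)^2$. So from any initial state their spins obey
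\begin{equation}\label{small}
|\langle s_i(t)\rangle|\le e^{C\beta n_x-\sqrt t}\le Ce^{-x^2}.
\end{equation}
By F4 for $p>p_c$ and by Lemma \ref{island} for $p<p_c$,
\begin{equation}\label{tail}
\mathbb P(\text{the cluster of $i$ is finite and has more than $n_x$ sites})\le Ce^{-cx^y}.
\end{equation}
For $p>p_c$ these two estimates prove Theorem \ref{t2}. In that case (\ref{R}) is a sum over independent finite clusters. With $U$ the cluster of the origin,
\[
\max\{R(t),\E G_{00}(t)\}\le\E\big[|U|e^{-t/t_U}\big]\le Ce^{-cx^y},
\]
by F4 and the same division at $n_x$. This proves the upper bounds of Theorem \ref{t1}.

\subsection{Lower bounds}\label{lower}
Following Huse and Fisher (1987) and Wouts (2012), we create a slow region at a cost proportional to its surface. The uniform moment is not the order parameter, so we must also show that it couples to the slow mode.

Let $p<p_c$. Let $Q$ consist of a cube of $\ell^d$ blocks and their halos, with $\ell$ large. In each of these $\ell^d$ blocks that satisfies the first condition for being good, mark one site of the main cluster. Let $\mathcal J$ be the event that one open cluster in $Q$ contains at least $3\ell^d/4$ marked sites. By F5 and Markov's inequality, a set of site configurations of probability at least $1/2$ satisfies
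\[
P_{\delta_0}(\mathcal J^c\mid\varepsilon)\le2e^{-c\ell^{d-1}}\le1/3 .
\]
For each of them some marked site belongs to such a cluster with probability at least $1/2$.

Keeping the marks, occupy a straight line from that site to a site $v$ on the surface of $Q$. This alters at most $C\ell$ sites and is at most $e^{C\ell}$-to-one, so it costs a factor $e^{-C\ell}$ in probability. Then require all sites outside $Q$ within distance two to be vacant. Let $U$ be the occupied cluster of $v$. We also consider a second version of $U$, in which one neighbor $v'\notin Q$ of $v$ is occupied. Whichever version we select for each configuration, the total probability is at least $e^{-C\ell^{d-1}}$.

For $p>p_c$ we make the same construction from a fully occupied cube, with $K$ and $\delta_0$ chosen as for $p=0$. In both cases the probability is at least $\exp(-C\ell^{(d-1)y})$.

Let $\phi$ be the sign of the sum of the marked spins in $U$. On $\mathcal J$ this sum has modulus at least $\ell^d/2$, so no single flip changes $\phi$. By F2 and F3, $\mathcal J$ fails in equilibrium with probability at most $e^{-c\beta\ell^{d-1}}$. The mean number of changes of $\phi$ up to time $t$ is thus at most $t|U|e^{-c\beta\ell^{d-1}}$. Choose $\ell^{d-1}$ to be of order $1+x$ with a large prefactor. Then in both versions
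\begin{equation}\label{slow}
\mathrm{Prob}\big(\phi(t)\ne\phi(0)\big)\le e^{-c\beta\ell^{d-1}} .
\end{equation}

Given the open bonds, $\phi$ is an increasing function of the cluster signs. The conditional mean of $s_v\phi$ is therefore nonnegative. It equals one if $\mathcal J$ holds and $v$ belongs to the large open cluster. By the Harris inequality this has probability at least $(1-\delta_0)^{C\ell}/2$. Hence $\mu(s_v\phi)\ge e^{-C\ell}$.

Adding the end site $v'$ leaves the equilibrium law of the other spins unchanged. It shifts $\mu(\cM_U\phi)$ by $\eta_{v'}\tanh\beta\,\mu(s_v\phi)$. In at least one version, then, $|\mu(\cM_U\phi)|\ge e^{-C\ell}$. For that version, the Cauchy--Schwarz inequality for the form $\mu(fP_tg)$ and (\ref{slow}) give
\[
\Cov(\cM_U(0),\cM_U(t))\ge\mu(\cM_UP_t\phi)^2
\ge\big(e^{-C\ell}-2|U|e^{-c\beta\ell^{d-1}}\big)^2\ge\tfrac14e^{-2C\ell},
\]
provided $T_0$ is small enough.

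Different occupied clusters evolve independently, and each contributes a nonnegative amount to (\ref{R}). Tiling $\Lambda$ with cubes of side $C\ell$, we obtain
\[
R(t)\ge\exp(-C\ell^{(d-1)y})\ge a_1e^{-b_1x^y}.
\]
Replacing $\cM_U$ by $s_v$ gives the same bound for $\E G_{00}(t)$. Theorem \ref{t1} is proved.

\section{ANALYSIS OF DOMAIN STATES}
A general state contains both N\'eel phases. We first bound its moment by the amount of wall between them, and then estimate that amount. Until the last subsection, $p<p_c$.

\subsection{Walls and magnetization}
Let $Q$ be a cube whose side $L$ is a large power of two. Put $r=\lceil C_1\ln L\rceil$ with $C_1$ a large constant, and $Q'=\{i:Q_{4r}(i)\subset Q\}$. Construct the set $D$ of Lemma \ref{local} in the cube $Q_{2r}(i)$, and let $F_i^+$ be the event $D\supset Q_r(i)$. Define $F_i^-$ by exchanging plus and minus. The local phase is
\[
S_i=\mathbf 1_{F_i^+}-\mathbf 1_{F_i^-}.
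\]
A site $i\in Q'$ is a \emph{wall site} if $S_i=0$ or if $S_j\ne S_i$ for a neighbor $j$. Let $W$ be the number of wall sites.

Call $i$ \emph{regular} if every $*$-connected set of bad blocks that meets $Q_{3r}(i)$ has diameter less than $r/10$ in lattice units. This depends only on $Q_{4r}(i)$. By counting $*$-connected sets, it fails with probability at most $Ce^{-cr}$.

\begin{lemma}\label{regular}
Let $i$ be regular, and let the spins be constant on open clusters within $Q_{4r}(i)$. Then $i$ is not a wall site. Moreover, every occupied path of diameter at least $r/2$ in $Q_{3r}(i)$ contains a spin equal to $S_i$.
\end{lemma}
\begin{proof}
The exterior $*$-boundary of a finite $*$-connected set is connected (Tim\'ar, 2013). We can therefore walk around each bad component on good blocks. So the good blocks that meet $Q_{3r}(i)$ and are not enclosed by one of these components belong to one connected set of good blocks. Every path of diameter at least $r/2$ in $Q_{3r}(i)$ meets this set.

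Its main clusters join into one open cluster, with sign plus, say. This cluster meets every occupied path of that kind. For $j=i$ or a neighbor of $i$, it also joins $Q_r(j)$ to the outside of $Q_{2r}(j)$. The first property implies $F_j^+$ and the second excludes $F_j^-$. Thus $S_j=1$.
\end{proof}

The next estimate is a sum over length scales, in the spirit of Fisher, Fr\"ohlich, and Spencer (1984).

\begin{lemma}\label{haar}
Let $g_i\in[0,1]$ be a translation covariant function of the disorder in $Q_{2r}(i)$. Except with probability $1/L$, all spin configurations satisfy
\[
\Big|\sum_{i\in Q'}\eta_ig_iS_i\Big|\le Cr^{(d+3)/2}(L^{d-1}+W).
\]
\end{lemma}
\begin{proof}
For a dyadic subcube $P$ of side $l$ put $h(P)=\sum_{i\in P}\eta_ig_i$. If $l\ge2$, its mean vanishes. Split the sum into $(4r+1)^d$ classes of independent terms. The inequalities of H\"older and Hoeffding give
\[
\mathbb P(|h(P)|>\lambda)\le2\exp(-c\lambda^2/r^dl^d).
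\]
Hence, except with probability $1/L$, all dyadic subcubes obey $|h(P)|\le Cr^{(d+1)/2}l^{d/2}$. For $l=1$ this is trivial.

Replace $S$ by zero outside $Q'$. Let $\bar S_P$ be its average over $P$, and let $\hat P$ be the parent of $P$. Then
\[
\sum_{i\in Q}\eta_ig_iS_i=\bar S_Qh(Q)+\sum_{P\ne Q}(\bar S_P-\bar S_{\hat P})h(P).
\]
The discrete $L^1$ Poincar\'e inequality gives
\[
|\bar S_P-\bar S_{\hat P}|\le Cl^{1-d}\sum_{\langle ij\rangle\subset\hat P}|S_i-S_j|.
\]
The sum of $|S_i-S_j|$ over all bonds of $Q$ is at most $C(L^{d-1}+W)$. Since $l^{1-d/2}\le1$, each scale contributes at most $Cr^{(d+1)/2}(L^{d-1}+W)$, and so does the first term. There are at most $Cr$ scales.
\end{proof}

\begin{lemma}\label{static}
$\E\max_\xi|\mu_Q^\xi(\cM_Q)|\le Cr^\kappa L^{d-1}$.
\end{lemma}
\begin{proof}
Let $I$ be the number of irregular sites in $Q'$. Split $Q'$ into $(9r)^d$ classes within which regularity is independent. At bond parameter $\delta_0$, H\"older's inequality bounds the mean of $\exp(I/(9r)^d)$ by $(1+Ce^{-cr})^{L^d}\le2$. Thus, outside a set of site configurations of probability $2e^{-k/2}$,
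\[
P_{\delta_0}\big(I>(9r)^dk\mid\varepsilon\big)\le e^{-k/2}.
\]
By F2, F3 and Lemma \ref{regular}, this implies $\mu_Q^+(W>(9r)^dk)\le e^{-c\beta k}$. A change of boundary spins multiplies probabilities by at most $e^{C\beta L^{d-1}}$. Taking $k$ to be a large multiple of $L^{d-1}$, we obtain
\begin{equation}\label{W}
\E\max_\xi\mu_Q^\xi(W)\le Cr^dL^{d-1}.
\end{equation}

Put $g_i=\mu^+_{Q_r(i)}(s_i)$. On $F_i^+$ the conditional mean of $s_i$ given $D$ is $\mu_D^+(s_i)$, which by F1 lies between $g_i-e_i(r)$ and $g_i$. The same holds for $-s_i$ on $F_i^-$. Exactly one of these events occurs unless $S_i=0$. For $i\in Q'$ it follows that
\[
|\mu_Q^\xi(s_i)-g_i\mu_Q^\xi(S_i)|\le\mu_Q^\xi(S_i=0)+2e_i(r).
\]
Sum over $i$ with the signs $\eta_i$, and use (\ref{W}) and Lemmas \ref{local} and \ref{haar}. The sites of $Q\setminus Q'$ add at most $CrL^{d-1}$.
\end{proof}

\subsection{Arbitrary initial states}
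We complete the proof of Theorem \ref{t2} by a quantitative form of the free energy argument of Holley (1971). Let $\mu_\Lambda$ be the zero-field Gibbs measure of the sample, and $f_t$ the density of the state at time $t$ relative to it. The relative entropy $\mu_\Lambda(f_t\ln f_t)$ is nonnegative and is initially at most $C\beta|\Lambda|$. It decreases at a rate of at least $4\cE(\sqrt{f_t})$. Hence
\begin{equation}\label{diss}
\frac1t\int_t^{2t}\cE(\sqrt{f_{t'}})\,dt'\le C\beta|\Lambda|/t .
\end{equation}

We may assume that $x$ is large. Tile the sample, up to a negligible remainder, with cubes $Q$ of dyadic side $L$. By (\ref{gap}) we can take $L$ of order $x^{1/(d-1)}$ with $t_Q\le\sqrt t$. Let $f^Q$ be the conditional mean of $f$ given the spins outside $Q$. It is the density obtained by equilibrating $Q$ with its surroundings held fixed. Factor differences of $f$ as differences of squares and apply the Cauchy--Schwarz inequality. This gives
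\[
\big(\mu_\Lambda|f-f^Q|\big)^2\le8\,\mu_\Lambda\big(\Var_Q\sqrt f\big)\le8\sqrt t\;\cE_Q(\sqrt f),
\]
where $\Var_Q$ is the conditional variance and $\cE_Q$ contains the flips in $Q$.

By (\ref{diss}), the average of $\mu_\Lambda|f_{t'}-f_{t'}^Q|$ over cubes and times is at most $C(\beta L^d/\sqrt t)^{1/2}$. This is at most $C/L$, because $\beta,L\le\ln t$. The state with density $f^Q$ is a mixture of the measures $\mu_Q^\xi$. Lemma \ref{static} therefore bounds the time average of $|M|$ by $Cr^\kappa/L$, which proves Theorem \ref{t2}.

\subsection{Small finite fields}
To prove Theorem \ref{t3}, choose $L$ so that $r$ is of order $\min(B^{-1/\kappa},\beta)$ with a small prefactor. Then $L\le e^\beta$ and $Br^\kappa$ is small. We may assume that $L$ is large, since otherwise the statement is trivial. Call an occupied cluster large if its diameter is at least $r$, and small otherwise. Let $M_>$ be the contribution of the large clusters to $M$. We claim that $|M_>(t)|\le\zeta$ at all times. For $p>p_c$ this follows from F4.

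Let $p<p_c$. Call a bond broken if $s_is_j=-1$, and let $w$ be the mean number per lattice site of broken bonds in large clusters. Let $g_i$ indicate that an occupied path joins $i$ to distance $r$. By Lemma \ref{island}, $g_i$ differs from the indicator of belonging to a large cluster with probability at most $C/L$.

Set the spins of small clusters to plus, which does not affect $M_>$, and declare all bonds open. By Lemma \ref{regular}, a regular site with no broken bond in $Q_{4r}(i)$ is not a wall site and has $g_is_i=g_iS_i$. The other sites have mean density at most $C/L+Cr^dw$. Summing Lemma \ref{haar} over a tiling gives, for any state,
\begin{equation}\label{wall}
|M_>|\le Cr^\kappa(1/L+w).
\end{equation}

Let $\Sigma$ be the mean entropy per lattice site of the spins in large clusters. These spins are determined by the broken bonds and one sign per cluster. By Lemma \ref{island}, the mean number of large clusters per site is at most $C/L$ in a large sample. A bond that is broken with probability $q$ has entropy at most $\beta q+e^{-\beta}$. Therefore
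\begin{equation}\label{ent}
T\Sigma\le w+C/L .
\end{equation}

The initial state minimizes the free energy at $(B,T')$, with $T'=0$ for a ground state. Compare it with an ordered configuration of nonnegative moment on the large clusters. This gives $2w(0)\le BM_>(0)+T'\Sigma(0)$. Since $Br^\kappa$ is small, (\ref{wall}) and (\ref{ent}) imply $w(0)\le C/L$. After the field is removed, the free energy $2w-T\Sigma$ cannot increase. So $w(t)\le2w(0)+C/L$ by (\ref{ent}), and (\ref{wall}) proves the claim. The upper bound of Theorem \ref{t3} now follows from (\ref{small}) and (\ref{tail}).

For the lower bound consider a small cluster $U$. It has $n\le r^d\le\min(1/B,\beta^d)$ sites. Let $\pm o$ be its two ordered configurations, with $\Delta=\cM_U(o)\ge0$. By F2 all other configurations have total zero-field weight at most $2dne^{-2\beta}\le1/2$. Thus the law of the process started from $o$ or $-o$ is at most four times the stationary law. The field changes energies by at most $Bn\le1$, so the initial weight of the other configurations is at most $Cne^{-\beta}$. Consequently
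\[
\langle\cM_U(t)\rangle=\Delta\tanh(B\Delta/T')\,\big[P_t(o,o)-P_t(o,-o)\big]+O(n^2e^{-\beta}),
\]
where the prefactor of the bracket is $\Delta$ for a ground state. The errors add up to at most $\zeta$ per site. The bracket is nonnegative, because it is a positive multiple of the equilibrium autocorrelation of $\mathbf 1_o-\mathbf 1_{-o}$.

The two versions of the cluster in Section \ref{lower} differ by one site, so one of them has $\Delta\ge1$. If $C\ell<r$, this cluster is small, and (\ref{slow}) shows that its bracket is at least $1/2$. Its prefactor is at least $\tanh1$. These clusters contribute at least $a_1e^{-b_1x^y}$ to $M(t)$. If $C\ell\ge r$, then $1+x\ge cr$, and $a_1e^{-b_1x^y}$ can be absorbed into $\zeta$. Theorem \ref{t3} is proved.

\section{CONCLUSIONS}
For weak fields and low temperatures the remanent magnetization lies between two generalized power laws in $T\ln t$, with the same exponent and with constants independent of the temperature. The exponent is universal within each phase. In the percolating phase it is $y=1$ in every dimension, so the decay is a power of $t$ with an exponent of order $T$. There, both the barrier of a slow region and the logarithm of its probability scale with its surface. Beyond the percolation threshold the latter scales with the volume, and $y=d/(d-1)$.

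All dilutions simulated by Staats, Nowak, and Usadel (1997) lie in the percolating phase. By Theorem \ref{t3}, a law with $y>1$ and field-independent parameters cannot describe that phase for all weak fields and low temperatures. Their value $y\approx1$ at low dilution agrees with ours. Its rise in two dimensions is consistent with the crossover they suspected, towards the value $2$ that holds beyond $p_c$.

We have not proved a lower bound at a strong field such as the value $B=2$ used in those simulations. At a fixed small field, Theorem \ref{t3} determines the decay only while the magnetization exceeds $\zeta$, and pinned walls may dominate later. Theorem \ref{t2} covers both situations and shows that an asymptotic logarithmic law must have $\Psi\ge1/(d-1)$. The exact coefficient $b$ and the case $p=p_c$ remain open.

\section{References}
\begin{description}
\item Berger, N., Kenyon, C., Mossel, E., and Peres, Y. (2005). Glauber dynamics on trees and hyperbolic graphs. Probab. Theory Relat. Fields {\bf 131}, 311.
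\item Cesi, F., Maes, C., and Martinelli, F. (1997). Relaxation of disordered magnets in the Griffiths' regime. Commun. Math. Phys. {\bf 188}, 135.
\item Deuschel, J.-D. and Pisztora, A. (1996). Surface order large deviations for high-density percolation. Probab. Theory Relat. Fields {\bf 104}, 467.
\item Dhar, D., Randeria, M., and Sethna, J.~P. (1988). Griffiths singularities in the dynamics of disordered Ising models. Europhys. Lett. {\bf 5}, 485.
\item Fisher, D.~S., Fr\"ohlich, J., and Spencer, T. (1984). The Ising model in a random magnetic field. J. Stat. Phys. {\bf 34}, 863.
\item Galanis, A. and \v Stefankovi\v c, D. (2026). Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416.
\item Grimmett, G. (1999). Percolation, 2nd ed. Springer, Berlin.
\item Grimmett, G. (2006). The Random-Cluster Model. Springer, Berlin.
\item Han, S.-J., Belanger, D.~P., Kleemann, W., and Nowak, U. (1992). Relaxation of the excess magnetization of random-field-induced metastable domains in Fe$_{0.47}$Zn$_{0.53}$F$_2$. Phys. Rev. B {\bf 45}, 9728.
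\item Holley, R. (1971). Free energy in a Markovian model of a lattice spin system. Commun. Math. Phys. {\bf 23}, 87.
\item Huse, D.~A. and Fisher, D.~S. (1987). Dynamics of droplet fluctuations in pure and random Ising systems. Phys. Rev. B {\bf 35}, 6841.
\item Jerrum, M. and Sinclair, A. (1989). Approximating the permanent. SIAM J. Comput. {\bf 18}, 1149.
\item Liggett, T.~M., Schonmann, R.~H., and Stacey, A.~M. (1997). Domination by product measures. Ann. Probab. {\bf 25}, 71.
\item Martinelli, F. (1999). Lectures on Glauber dynamics for discrete spin models. Lecture Notes in Math. {\bf 1717}, 93.
\item Nattermann, T. and Vilfan, I. (1988). Anomalous relaxation in the random-field Ising model and related systems. Phys. Rev. Lett. {\bf 61}, 223.
\item Nowak, U., Esser, J., and Usadel, K.~D. (1996). Dynamics of domains in diluted antiferromagnets. Physica A {\bf 232}, 40.
\item Nowak, U. and Usadel, K.~D. (1991). Nonexponential relaxation of diluted antiferromagnets. Phys. Rev. B {\bf 43}, 851.
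\item Penrose, M.~D. and Pisztora, A. (1996). Large deviations for discrete and continuous percolation. Adv. Appl. Probab. {\bf 28}, 29.
\item Staats, M., Nowak, U., and Usadel, K.~D. (1997). Non-exponential relaxation in diluted antiferromagnets. arXiv:cond-mat/9705159.
\item Tim\'ar, \'A. (2013). Boundary-connectivity via graph theory. Proc. Amer. Math. Soc. {\bf 141}, 475.
\item Wouts, M. (2012). Slow dynamics for the dilute Ising model in the phase coexistence region. arXiv:1206.2952.
\end{description}
\end{document}
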